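\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\contract}{\vec{\alpha}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}

\title{Three Contracts Suffice:\\ A Short Proof of Black-Box Lifting for Multi-Agent Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Black-Box Lifting Theorem of D\"utting, Ezra, Feldman and Kesselheim says that, with XOS rewards, a principal loses only a constant factor by using pure Nash equilibria in place of coarse-correlated equilibria. We give a self-contained proof of about a page, with one lemma and no case analysis. Cut the list of agents at a weighted median, write one contract for each of the three pieces, and add up three inequalities. The resulting algorithm makes three demand queries, never reads the coarse-correlated equilibrium, and loses a factor of $50$ in place of $112$.

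As a by-product, the inequalities behind the proof determine the worst-case gap between the two equilibrium notions. It is the root $\kappa\approx 3.146$ of $\kappa-\ln\kappa=2$.
\end{abstract}

\section{Introduction}

A principal who pays a team out of its joint output creates a game among the team's members. What she earns depends on which equilibrium of that game is played. Most algorithms for such contracts are measured against the best \emph{pure Nash equilibrium} (PNE). Agents who learn over time, however, are only guaranteed to approach the larger set of \emph{coarse-correlated equilibria} (CCE).

\citet{BFN10} found that randomized play can help the principal, and conjectured that for submodular rewards it helps by at most a constant factor. \citet{Lifting} proved this in a much stronger form. Their Black-Box Lifting Theorem covers XOS rewards, combinatorial actions and all CCE, and it comes with an efficient algorithm. This paper gives a simpler proof of that theorem.

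\subsection{Model and Research Problem}

We work in the model of \citet{DEFK25}. Each of $n$ agents picks a set of costly actions, and the union $S$ of these sets produces a reward $f(S)$. A contract $\contract$ gives agent $i$ the share $\alpha_i$ of the reward, and the principal keeps the rest. The task is to turn a contract $\contract^\star$ and a CCE of it into another contract and a PNE of that contract, while keeping a constant fraction of the principal's utility.

\subsection{Our Contribution}

Our main contribution is a new proof of the following statement.

\medskip
\noindent\textbf{Black-Box Lifting Theorem} (Theorem~\ref{thm:lifting})\textbf{.}
For XOS rewards, given only $\contract^\star$, one can compute with three demand queries and four value queries a contract and a PNE that give the principal at least $1/50$ of her utility under every CCE of $\contract^\star$.
\medskip

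This contains both the existential and the algorithmic part of Theorem~3.1 of \citet{Lifting}. Their proof gives the constant $1/112$, and their algorithm evaluates expectations over the CCE, so its running time depends on the support size.

Section~\ref{sec:xos} is the whole proof. Section~\ref{sec:exact} is a supplement, which shows that the few facts the proof retains about a CCE are enough to obtain the optimal constant.

\medskip
\noindent\textbf{Theorem (Exact Gap)} (Theorem~\ref{thm:exact})\textbf{.}
For XOS rewards, the worst-case ratio between the principal's utility under the best CCE and under the best PNE is the root $\kappa\approx3.146$ of $\kappa-\ln\kappa=2$.

\subsection{Challenges and Techniques}

\paragraph{The Original Proof.}
Raising the shares of a group of agents by a constant factor secures a constant fraction of that group's reward in a PNE. The obstacle is that a single agent may already hold a share close to $1$. \citet{Lifting} therefore use two arguments. One is a Scaling-for-Existence Lemma, based on deviations to the empty set. The other treats an agent who is \emph{significant}, meaning that both his share and his reward pass certain thresholds. Three cases follow: a significant agent, an agent with a large share who is not significant, and no large share. The last case also needs a procedure that merges the agents into two bundles.

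\paragraph{One Lemma.}
We let every agent deviate from the CCE to his part of the \emph{new} equilibrium. The costs then cancel, leaving one inequality (Lemma~\ref{lem:cancel}) that does the work of both arguments.

\paragraph{No Cases.}
For \emph{any} agent $k$, significant or not, a contract with $k$ alone earns half of the benchmark minus the reward credited to the other agents. We take $k$ to be a weighted median. The agents on each side of $k$ then hold a total share of at most $1/2$, so their shares can be raised. The two resulting contracts earn a constant fraction of the very term that was subtracted. We add the three bounds, and never need to know whether that term is large or small.

\subsection{Further Related Work}

\paragraph{Origins of the Ingredients.}
The potential function is due to \citet{VDPP24} and \citet{DEFK25}. Two ideas come from \citet{Lifting}. The first is to maximize the potential of a scaled contract by a demand query. The second is to offer a lone agent the share $(1+\alpha_k^\star)/2$ and add his old and new incentive constraints. Our part is to merge these into one inequality and to replace the case analysis by a sum. Averaging supporting additive functions is a standard device for XOS functions \citep[e.g.,][]{FGL15}, and cutting a list at the item that crosses a capacity is familiar from knapsack approximation. Section~\ref{sec:exact} uses the usual envelope argument, and Appendix~\ref{app:example} builds on the equal-revenue contract instances of \citet{DRT19}.

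\paragraph{Subsequent Work on Lifting.}
\citet{FGPS26} apply the Scaling-for-Existence Lemma to equal-pay contracts, using groups of total share at most $1/2$. \citet{EFMS26} show that the gap between CCE and PNE is $\Theta(\sqrt n)$ for subadditive rewards. Like ours, their algorithm returns the best of a list of candidates that does not depend on the CCE. Both papers handle an agent with a large share by a case distinction. We know of no earlier proof of the XOS theorem other than the original one.

\section{Preliminaries}

\paragraph{Multi-Agent Combinatorial Contracts.}
The agents $N=[n]$ own disjoint finite action sets $A_1,\dots,A_n$, whose union $A$ has $m$ elements. Action $j$ costs $c_j\ge0$, and $c(X)=\sum_{j\in X}c_j$. For $S\subseteq A$ and $B\subseteq N$, write $S_i=S\cap A_i$, $S_B=\bigcup_{i\in B}S_i$ and $S_{-i}=S\setminus A_i$. For a vector $x$ indexed by agents, write $x(B)=\sum_{i\in B}x_i$. Under a contract $\contract\in[0,1]^n$ and a profile $S\subseteq A$, agent $i$ has utility $\alpha_if(S)-c(S_i)$, and the principal has utility $(1-\alpha(N))f(S)$.

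\paragraph{Equilibrium Concepts.}
One condition defines all the notions we need.

\begin{definition}[CCE, MNE, PNE]
A distribution $\dist$ over profiles is a \emph{coarse-correlated equilibrium} of $\contract$ if
\[
\E_{S\sim\dist}[\alpha_if(S)-c(S_i)]\ \ge\ \E_{S\sim\dist}[\alpha_if(S_{-i}\cup X)]-c(X)
\qquad\text{for all } i\in N,\ X\subseteq A_i .
\]
It is a \emph{mixed Nash equilibrium} (MNE) if it is also a product distribution, and a \emph{pure Nash equilibrium} if it is a single profile.
\end{definition}

\paragraph{Reward Functions and Oracles.}
The reward $f:2^A\to\mathbb{R}_{\ge0}$ is \emph{XOS} if it is the pointwise maximum of finitely many non-negative additive functions. Such an $f$ is monotone with $f(\emptyset)=0$, and the class contains all normalized monotone submodular functions. A \emph{value query} returns $f(S)$ for a given $S$. A \emph{demand query} returns a maximizer of $f(S)-\sum_{j\in S}p_j$ for given prices $p_j\ge0$.

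\begin{definition}[Demand Profile]
Let $\contract$ be a contract and $B=\{i:\alpha_i>0\}$. A \emph{demand profile} of $\contract$ is a maximizer, over $T\subseteq A_B$, of the potential
\[
\Phi(T)=f(T)-\sum_{i\in B}\frac{c(T_i)}{\alpha_i}.
\]
\end{definition}

One demand query finds a demand profile: use the price $c_j/\alpha_i$ for $j\in A_i$ with $i\in B$, and the prohibitive price $f(A)+1$ for all other actions.

\section{Submodular and XOS Rewards}\label{sec:xos}

\begin{theorem}[Black-Box Lifting Theorem]\label{thm:lifting}
Let $f$ be XOS. Given a contract $\contract^\star$, one can compute a contract $\contract$ and a PNE $T$ of $\contract$ such that every CCE $\dist^\star$ of $\contract^\star$ satisfies
\[
(1-\alpha(N))\,f(T)\ \ge\ \frac1{50}\,(1-\alpha^\star(N))\,\E_{S\sim\dist^\star}[f(S)].
\]
The computation uses at most three demand queries, four value queries and $O(n+m)$ arithmetic operations.
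\end{theorem}

Section~\ref{sec:lemma} proves the lemma, and Section~\ref{sec:proof} applies it to three contracts.

\begin{remark}
Additivity of costs is used only to find demand profiles by demand queries. So, as in \citet{Lifting}, the existence statement holds for arbitrary costs $c_i:2^{A_i}\to\mathbb{R}_{\ge0}$ with $c_i(\emptyset)=0$.
\end{remark}

\subsection{The Cost-Cancellation Lemma}\label{sec:lemma}

Fix $\contract^\star$ and a CCE $\dist^\star$ of it. All expectations are over $S\sim\dist^\star$. Put $V=\E[f(S)]$ and $\rho=1-\alpha^\star(N)$, so that the benchmark is $\rho V$.

Since $f$ is XOS, each $S$ has a non-negative additive function $a_S\le f$ with $a_S(S)=f(S)$. Call $v_i=\E[a_S(S_i)]\ge0$ the \emph{credit} of agent $i$. Then
\begin{equation}\label{eq:credit}
v(N)=V\qquad\text{and}\qquad \E[f(S_B)]\ge v(B)\quad\text{for all }B\subseteq N.
\end{equation}
The credits appear only in the analysis.

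\begin{lemma}[Cost-Cancellation Lemma]\label{lem:cancel}
Let $T$ be a demand profile of a contract $\contract$, and let $B=\{i:\alpha_i>0\}$. Then $T$ is a PNE of $\contract$, and
\[
f(T)\ \ge\ v(B)-\sum_{i\in B}\frac{\alpha_i^\star}{\alpha_i}\,\min\{v_i,\ V-f(T_i)\}.
\]
\end{lemma}

\begin{proof}
A deviation by $i\in B$ changes his utility by $\alpha_i$ times the change in $\Phi$, so it is not profitable. An agent outside $B$ is unpaid, so doing nothing is optimal for him. Hence $T$ is a PNE.

For any $X\subseteq A_i$, monotonicity and \eqref{eq:credit} show that $\E[f(S_{-i}\cup X)]$ is at least $V-v_i$ and at least $f(X)$. The CCE condition therefore gives
\begin{equation}\label{eq:deviate}
\E[c(S_i)]-c(X)\ \le\ \alpha_i^\star\bigl(V-\E[f(S_{-i}\cup X)]\bigr)\ \le\ \alpha_i^\star\min\{v_i,\ V-f(X)\}.
\end{equation}
On the other hand, $\Phi(T)\ge\E[\Phi(S_B)]$ and \eqref{eq:credit} give
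\[
f(T)\ \ge\ v(B)-\sum_{i\in B}\frac{\E[c(S_i)]-c(T_i)}{\alpha_i}.
\]
Substitute \eqref{eq:deviate} with $X=T_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lifting}}\label{sec:proof}

We may assume $\rho>0$, since otherwise the zero contract and the empty profile suffice. We then run Algorithm~\ref{alg:three}.

\begin{algorithm}[ht]
\caption{Three-Contract Lifting}\label{alg:three}
\textbf{Input:} Costs, oracle access to $f$, and a contract $\contract^\star$ with $\rho=1-\alpha^\star(N)>0$.\\
\textbf{Output:} A contract and a PNE of it.
\begin{algorithmic}[1]
\State Let $\beta_i=\alpha_i^\star+\rho/n$. \Comment{Positive weights that sum to $1$}
\State Let $k$ be the first index with $\beta_1+\dots+\beta_k\ge\frac12$. Let $L=\{i:i<k\}$ and $R=\{i:i>k\}$.
\State Form three contracts, each paying one group and nobody else:
\Statex \qquad $\alpha_i=\frac32\beta_i$ for $i\in L$; \qquad $\alpha_k=\frac12(1+\alpha_k^\star)$; \qquad $\alpha_i=\frac32\beta_i$ for $i\in R$.
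\State Find a demand profile of each, and \Return the pair that is best for the principal.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
The three demand profiles are PNE by Lemma~\ref{lem:cancel}. Let $U_L$, $U_k$ and $U_R$ be the principal's utilities under them.

Each $B\in\{L,R\}$ has $\beta(B)\le\frac12$, so its contract leaves the principal a share of at least $\frac14$. Since $\alpha_i^\star/\alpha_i\le\frac23$ on $B$, the lemma with the first term of the minimum gives $f(T)\ge\frac13v(B)$. Hence
\begin{equation}\label{eq:sides}
12\,U_L\ge v(L)\qquad\text{and}\qquad 12\,U_R\ge v(R).
\end{equation}

The contract for $k$ has $T=T_k$ and $1-\alpha_k=\alpha_k-\alpha_k^\star\ge\rho/2$. The lemma with the second term of the minimum gives $\alpha_kf(T)\ge\alpha_kv_k-\alpha_k^\star(V-f(T))$. Since $v_k=V-v(L)-v(R)$ and $\alpha_k\le1$,
\begin{equation}\label{eq:median}
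U_k=(\alpha_k-\alpha_k^\star)f(T)\ \ge\ \alpha_kv_k-\alpha_k^\star V\ \ge\ \tfrac12\rho V-v(L)-v(R).
\end{equation}

Adding \eqref{eq:sides} and \eqref{eq:median} yields
\[
12\,U_L+U_k+12\,U_R\ \ge\ \tfrac12\rho V,
\]
so the best of the three utilities is at least $\rho V/50$. The algorithm makes one value query for $f(A)$, and one demand query and one value query for each contract.
\end{proof}

\section{The Exact Gap}\label{sec:exact}

This section is not needed for Theorem~\ref{thm:lifting}. It shows that \eqref{eq:credit} and \eqref{eq:deviate} yield the optimal constant when applied to a continuum of contracts. The statement is about existence only, and we do not determine the optimal constant for submodular rewards or for binary actions.

\begin{theorem}[Exact Gap]\label{thm:exact}
Let $\kappa\approx3.146$ be the root of $\kappa-\ln\kappa=2$ with $\kappa>1$. Let $f$ be XOS, and let $U$ be the supremum of the principal's utility over all contracts and their PNE. Then every CCE of every contract gives the principal at most $\kappa U$. No smaller constant works, even for MNE with two agents.
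\end{theorem}

We keep the notation of Section~\ref{sec:lemma}. Since $U\ge0$, we may assume $\rho V>0$. We scale rewards and costs so that $V=1$.

\begin{lemma}[Envelope Lemma]\label{lem:envelope}
For all $B\subseteq N$ and $k\in N$,
\begin{align}
(t-\alpha^\star(B))\,v(B)&\le U\ln\frac1{1-t} &&\text{for }0\le t<1,\label{eq:env-group}\\
t\,v_k-\alpha_k^\star&\le U\ln\frac{1-\alpha_k^\star}{1-t} &&\text{for }\alpha_k^\star\le t<1.\label{eq:env-single}
\end{align}
\end{lemma}

\begin{proof}
Given positive weights $(w_i)_{i\in B}$ that sum to $1$, let
\[
\Psi(t)=\max_{T\subseteq A_B}\Bigl(t f(T)-\sum_{i\in B}\frac{c(T_i)}{w_i}\Bigr).
\]
For $0<t<1$, a maximizer $T$ is a demand profile of the contract that pays $tw_i$ to each $i\in B$. It is thus a PNE, and so $f(T)\le U/(1-t)$. The function $\Psi$ is continuous and piecewise linear, with slope $f(T)$ away from its breakpoints. Comparing with $T=S_B$ and integrating the slope, we get for $0\le s\le t<1$ that
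\[
t\,v(B)-\sum_{i\in B}\frac{\E[c(S_i)]}{w_i}\ \le\ \Psi(t)\ \le\ \Psi(s)+U\ln\frac{1-s}{1-t}.
\]
For \eqref{eq:env-group}, we may assume $v(B)>0$. We may also remove the agents with zero credit from $B$, as this cannot decrease the left side of \eqref{eq:env-group}. Take $w_i=v_i/v(B)$ and $s=0$. Then $\Psi(0)=0$, and $\E[c(S_i)]\le\alpha_i^\star v_i$ by \eqref{eq:deviate} with $X=\emptyset$.

For \eqref{eq:env-single}, take $B=\{k\}$, $w_k=1$ and $s=\alpha_k^\star$. Then $\Psi(s)\le\alpha_k^\star-\E[c(S_k)]$ by \eqref{eq:deviate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The lower bound is Example~\ref{ex:tight}. We show that $\rho\le\kappa U$.

\medskip
\noindent\textbf{Case A:} $v_i\le\frac34$ for all $i$.
Some $B$ has credit $a=v(B)\in[\frac14,\frac34]$: take one agent of credit at least $\frac14$ or, if there is none, the shortest prefix of credit at least $\frac14$. Let
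\[
g(a)=\frac1a\ln\frac1{1-a}=\sum_{j\ge1}\frac{a^{j-1}}{j},
\]
which is convex on $(0,1)$. Apply \eqref{eq:env-group} to $B$ with $t=a$ and to $N\setminus B$ with $t=1-a$. Dividing by the respective credits and adding gives
\[
\rho\ \le\ \bigl(g(a)+g(1-a)\bigr)U\ \le\ \bigl(4\ln\tfrac43+\tfrac43\ln4\bigr)U\ \le\ 3U.
\]

\noindent\textbf{Case B:} $v_k=1-W$ for some $k$ and $W<\frac14$.
Put $d=1-\alpha_k^\star$ and $y=\alpha^\star(N\setminus\{k\})$, so that $\rho=d-y$. Put $q=1-(1-W)/\kappa$. Inequality \eqref{eq:env-single} with $t=1-d/\kappa$ reads
\[
qd-W\ \le\ U\ln\kappa=(\kappa-2)U.
\]
Next apply \eqref{eq:env-group} to $N\setminus\{k\}$ with $t=\frac{2W}{1+2W}$. Here $\ln\frac1{1-t}\le t+\frac{t^2}{2(1-t)}=(1+W)t$, so dividing by $t$ gives
\[
W-(\tfrac12+W)\,y\ \le\ (1+W)U.
\]
(For $W=0$ this holds trivially.) Since $\kappa>3$ and $W<\frac14$, we have $q\ge\frac{2+W}3\ge\frac12+W$. Adding the last two displays therefore gives $q\rho\le(\kappa-1+W)U=q\kappa U$.
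\end{proof}

\appendix

\section{Separation Example}\label{app:example}

The following instance gives the lower bound in Theorem~\ref{thm:exact}. Agent~1 chooses an effort level from an equal-revenue chain. Below the top level, he gains an extra unit of reward only by matching the action of agent~2. When agent~2 randomizes, the lower levels become less attractive, and the top level becomes cheaper to incentivize.

\begin{example}\label{ex:tight}
Fix $1<z<\kappa$, so that $z<2+\ln z$. We construct a two-agent XOS instance in which every PNE gives the principal at most $1$ and some MNE gives her $z$.

\paragraph{Parameters.}
For $\lambda>1$, put $\delta=1-1/\lambda$ and $\eta=\delta/\ln\lambda$. Then $\eta<1$, and $\eta\to1$ as $\lambda\to1$. Choose $\lambda$ so that
\[
\varepsilon=1-z+\eta(1+\ln z)>0,
\]
and note that $\varepsilon\le1$. Let $C_r=\lambda^r-1-r\delta$. Thus $C_0=0$, and
\[
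C_r-C_{r-1}=(1-\lambda^{-r})(\lambda^r-\lambda^{r-1})>0\qquad\text{for }r\ge1.
\]
Choose positive integers $H$ and $K$ with $H\delta\ge z+1$, $z\lambda^{-H}\le\varepsilon/2$ and $1/K\le\min\{C_1,\varepsilon/2\}$.

\paragraph{The Instance.}
Agent~2 has zero-cost actions $b_1,\dots,b_K$. Agent~1 has actions $d_{r,j}$ of \emph{level} $r$ and cost $C_r$, for $r\in[H]$ and $j\in[K]$. These are distinct, except that $d_{H,1},\dots,d_{H,K}$ all denote one action $d_H$. The reward is the XOS function
\[
f(S)=\max_{r\in[H],\,j\in[K]}\Bigl((\lambda^r-1)\,\ind{d_{r,j}\in S}+\ind{b_j\in S}\Bigr).
\]

\paragraph{Pure Equilibria.}
Let $S$ be a PNE of a contract $\contract$. If $S_1=\emptyset$, then $f(S)\le1$. Otherwise let $r$ be the highest level in $S_1$, and let $\chi=\ind{S_2\ne\emptyset}$. Then $f(S)\le\lambda^r-1+\chi$ and $c(S_1)\ge C_r$.

Agent~1 can obtain the reward $\lambda^{r-1}-1+\chi$ at cost $C_{r-1}$. He does so by taking no action if $r=1$, and otherwise by taking one action $d_{r-1,j}$, with $b_j\in S_2$ if $S_2\neq\emptyset$. Hence $\alpha_1(\lambda^r-\lambda^{r-1})\ge C_r-C_{r-1}$, that is, $1-\alpha_1\le\lambda^{-r}$. As $f(S)\le\lambda^r$, the principal earns at most $1$.

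\paragraph{A Mixed Equilibrium.}
Let $\contract=(1-z\lambda^{-H},\,0)$. Agent~1 takes $d_H$, and agent~2 takes one uniformly random $b_j$. The reward is always $\lambda^H$, so the principal earns $z$. Agent~2 is indifferent among all his choices, and agent~1 has utility $u=1+H\delta-z\ge2$.

Agent~1 gains nothing by adding actions to $d_H$, and he gets at most $1$ by doing nothing. Suppose he takes $p\ge1$ actions, of highest level $r<H$. One of them matches $b_j$ with probability at most $p/K$, so the expected reward is at most $\max\{1,\lambda^r-1\}+p/K$. His cost is at least $C_r+(p-1)C_1$. His utility is therefore at most
\[
\alpha_1\max\{1,\lambda^r-1\}-C_r+1/K\ \le\ \max\{2,\ r\delta-z\lambda^{r-H}+\varepsilon\}.
\]
The first term is at most $u$. For the second, put $s=(H-r)\ln\lambda$. Using $\eta<1$ and $s+ze^{-s}\ge1+\ln z$,
\[
u-(r\delta-z\lambda^{r-H})\ =\ 1-z+\eta s+ze^{-s}\ \ge\ 1-z+\eta(1+\ln z)\ =\ \varepsilon.
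\]
So no deviation is profitable, and the distribution is an MNE.
\end{example}

\end{document}
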